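\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\saw}[1]{\left(\!\!\left(#1\right)\!\!\right)}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Real}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The Grand Simplicity Hypothesis\\ for Dirichlet characters over function fields}
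\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Rubinstein--Sarnak theory of prime number races, as transposed to $\F_q[t]$ by Cha, rests on the hypothesis that the arguments of the zeros of the $L$-functions modulo $m$, together with $\pi$, are linearly independent over $\Q$. We decide this hypothesis for every $q$ and every $m$. Apart from the moduli whose $L$-functions have no critical zero at all, it holds in exactly one case, namely $q=2$ and $m=t^2(t+1)^2$. For irreducible $m$ we count exactly the relations that come from root numbers, and we show that the Bessel product formula for the limiting distribution is false for every two-way race. For arbitrary geometric Galois extensions we obtain an obstruction to linear independence in terms of character fields. Over a base of genus at least $2$ it rules out all abelian Galois groups other than $(\Z/2\Z)^r$, $\Z/4\Z$ and the groups of prime order.
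\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

\subsection{Background}

Chebyshev observed in 1853 that the primes congruent to $3$ modulo $4$ tend to outnumber those congruent to $1$. The modern explanation is due to Rubinstein and Sarnak \cite{RS94}. Under the Generalized Riemann Hypothesis they attached a limiting distribution to every race between residue classes. To compute it they assumed the \emph{Grand Simplicity Hypothesis}, now usually called LI: the nonnegative ordinates of the zeros of all the Dirichlet $L$-functions involved are linearly independent over $\Q$. The zeros then behave like independent random variables, and the Fourier transform of the limiting distribution is a product of Bessel functions. Most of what is known about the densities in prime number races starts from that formula.

Cha \cite{Cha08} carried the theory over to the ring $\F_q[t]$, in odd characteristic. There the Riemann Hypothesis is a theorem of Weil, so that LI is the only assumption left. Assuming it for the nonprincipal characters modulo $m$, Cha obtained the product formula, the symmetries of the limiting distribution, and a central limit theorem as $\deg m\to\infty$. The framework was extended to Galois extensions of function fields by Cha and Im \cite{CI11}.

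It was clear from the start that LI has exceptions in this setting, and several are given in \cite{Cha08}. Bailleul, Devin, Keliher and Li \cite{BDKL24} studied the unusual biases that such exceptions produce for quadratic characters, and races with infinitely many ties are the subject of \cite{BJLLS26}. The general theorems, however, point towards independence. Kowalski \cite{Kow08} proved that the Frobenius angles of most curves in certain hyperelliptic families are independent when $q$ is large. Perret-Gentil \cite{PG20} obtained results of the same kind for several families of exponential sums and characters. These theorems concern a bounded number of $L$-functions at a time. They leave open the question of which moduli satisfy the hypothesis for \emph{all} their characters, which is the form needed for races between individual residue classes. In particular one may ask whether, for a given $q$, there are infinitely many moduli that do.

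In this paper we answer that question completely, and the answer is negative. The reason is short. An $L$-function over a function field has finitely many zeros, and the product of its inverse zeros, which is essentially the root number, is a Weil number lying in a cyclotomic field. Such a field contains few multiplicatively independent Weil numbers, and almost always fewer than there are characters.

The tools are classical. It is standard to detect multiplicative relations among Weil numbers through their $p$-adic valuations (see for instance \cite{DKZ24}). Relations caused by the norm of Frobenius to an imaginary subfield appear in Zarhin's work on abelian varieties \cite{Zar15}. Our rank computation follows the known one for Gauss sums, which goes back to Yamamoto \cite{Yam66}.

In Section~\ref{sec:products} we establish the general obstruction, for any geometric Galois extension. Section~\ref{sec:Dirichlet} treats Dirichlet characters: it contains the classification of the moduli and the exact count of the relations among root numbers. In Section~\ref{sec:distributions} we turn to prime number races. We show that the product formula fails, and we indicate a weaker hypothesis under which the central limit theorem survives.

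\subsection*{Notations}
We fix a prime $p$ and a power $q=p^f$. A modulus is a monic polynomial $m\in\F_q[t]$, and $\Phi(m)$ is the order of $(\F_q[t]/m)^\times$. Euler's function is denoted by $\varphi$, and $\zeta_n=e^{2\pi i/n}$. We regard $\overline{\Q}$ as a subfield of $\C$, and we fix a valuation $v$ on it with $v(p)=1$. Angles will be considered in the $\Q$-vector space
\[
\cA:=\R/\Q\pi .
\]
Thus real numbers are linearly independent in $\cA$ exactly when they are linearly independent over $\Q$ together with $\pi$.

\subsection{Main results}

Let $k$ be a global function field with constant field $\F_q$. Let $K/k$ be a finite Galois extension with group $G$, which is \emph{geometric}, in the sense that $K$ also has constant field $\F_q$. For each nontrivial irreducible character $\chi$ of $G$, the Artin $L$-function is a polynomial
\begin{equation}\label{eq:L}
\cL(u,\chi)=\prod_{j=1}^{d(\chi)}(1-\gamma_{\chi,j}u),\qquad
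\gamma_{\chi,j}=\sqrt q\,e^{i\theta_{\chi,j}},\quad -\pi<\theta_{\chi,j}\le\pi .
\end{equation}
We say that $\chi$ \emph{has zeros} if $d(\chi)\ge1$.

\begin{definition}\label{def:LI}
The extension $K/k$ satisfies LI if the angles $\theta_{\chi,j}$ that lie in $[0,\pi]$, taken over all $\chi\neq1$ and all $j$ and counted with multiplicity, are linearly independent in $\cA$. A modulus $m$ satisfies LI if the cyclotomic extension of $\F_q(t)$ of level $m$ does.
\end{definition}

In the cyclotomic case $G=(\F_q[t]/m)^\times$, and the $\gamma_{\chi,j}$ are the inverse zeros of absolute value $\sqrt q$ of the Dirichlet $L$-functions modulo $m$. We call $m$ \emph{degenerate} if no character modulo $m$ has zeros, in which case LI is an empty statement. Our first result settles all the other cases.

\begin{theorem}\label{thm:classification}
Let $q$ be any prime power and let $m\in\F_q[t]$ be a nondegenerate modulus. Then $m$ satisfies LI if and only if
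\[
q=2\quad\text{and}\quad m=t^2(t+1)^2 .
\]
The degenerate moduli are those of degree at most $1$, the products of two distinct linear polynomials when $q=3$, and the divisors of $t(t+1)(t^2+t+1)$, $t^2(t+1)$ and $t(t+1)^2$ when $q=2$.
\end{theorem}

For $q\ge4$, then, LI fails for every modulus of degree at least $2$. To measure the extent of the failure, let $r(m)$ be the dimension of the subspace of $\cA$ spanned by all the $\theta_{\chi,j}$, and let $g(m)=\frac12\sum_{\chi\ne1}d(\chi)$. Under LI one would have $r(m)=g(m)$. The relations that we find are relations among the sums
\[
\Theta(\chi):=\theta_{\chi,1}+\dots+\theta_{\chi,d(\chi)}\in\cA ,
\]
and for irreducible moduli they can be counted exactly.

\begin{theorem}\label{thm:rank}
Let $m$ be irreducible of degree $d\ge2$, with $q^d>4$. The sums $\Theta(\chi)$, as $\chi$ runs over the nonprincipal characters modulo $m$, span a subspace of $\cA$ of dimension exactly
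\[
\rho:=\frac{\varphi(q^d-1)}{2fd}.
\]
Consequently:
\begin{enumerate}
\item[(i)] if $d=2$, then $r(m)=\rho$, whereas $g(m)=(q+1)(q-2)/2$;
\item[(ii)] if $d\ge3$, then $\rho\le r(m)\le g(m)-\lfloor (q^d-2)/2\rfloor+\rho$.
\end{enumerate}
\end{theorem}

For large $d$ there are therefore at least $(\frac12-o(1))\Phi(m)$ independent relations, which is asymptotically one for each pair of complex conjugate characters.

One might hope that these relations are invisible in any given race. They are not. Let $\pi(X;m,a)$ be the number of monic irreducible polynomials of degree at most $X$ that are congruent to $a$ modulo $m$. For distinct invertible classes $a$ and $b$, and for integers $X\ge1$, put
\[
E_{m;a,b}(X):=\frac{\Phi(m)X}{q^{X/2}}\big(\pi(X;m,a)-\pi(X;m,b)\big).
\]
This sequence has a limiting distribution $\mu_{m;a,b}$ (see \S\ref{sec:explicit}). The product formula derived from LI states that
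\begin{equation}\label{eq:Bessel}
\int_\R e^{i\xi y}\,d\mu_{m;a,b}(y)=\frac{e^{i\beta_0\xi}+e^{i\beta_1\xi}}2
\prod_{\chi\ne1}\ \prod_{0<\theta_{\chi,j}<\pi}
J_0\left(2|\chi(a)-\chi(b)|\left|\frac{\gamma_{\chi,j}}{\gamma_{\chi,j}-1}\right|\xi\right),
\end{equation}
where the real constants $\beta_0$ and $\beta_1$ account for the squares of primes.

\begin{theorem}\label{thm:distribution}
Let $m$ be irreducible of degree $d\ge2$, with $q^d>4$, and let $a$ and $b$ be any two distinct invertible classes modulo $m$. There are no real numbers $\beta_0,\beta_1$ for which \eqref{eq:Bessel} holds for all $\xi\in\R$.
\end{theorem}

Theorem~\ref{thm:classification} will be deduced from the following statement, which holds over any base. We write $\Q(\chi)$ for the field generated by the values of $\chi$.

\begin{theorem}\label{thm:Galois}
Let $K/k$ be a geometric Galois extension that satisfies LI. Let $\chi$ and $\chi'$ be nonreal irreducible characters of its Galois group, both having zeros. Then:
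\begin{enumerate}
\item[(i)] the prime $p$ splits completely in $\Q(\chi)$;
\item[(ii)] if $\chi$ and $\chi'$ are not Galois conjugate, the field $\Q(\chi)\cap\Q(\chi')$ is real.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:abelian}
Let $K/k$ be a geometric abelian extension with group $G$, and suppose that every nontrivial character of $G$ has zeros. (This is automatic when $k$ has genus at least $2$.) If $K/k$ satisfies LI, then either $G\cong(\Z/2\Z)^r$ for some $r\ge0$, or $G$ is cyclic of order $4$ or of odd prime order and $p\equiv1\bmod |G|$.
\end{corollary}

\begin{remark}
All our relations, except for one small case, involve nonreal characters. They do not bear on the independence hypothesis for a single quadratic character, which governs the race between squares and nonsquares and is the form studied in \cite{Kow08} and \cite{BDKL24}. Nor do they say anything about number fields. For $d\ge3$ we do not determine $r(m)$: there may be further relations, and we do not know whether they are absent for most irreducible moduli of large degree.
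\end{remark}

\section{Products of inverse zeros}\label{sec:products}

\subsection{Recollection on Artin $L$-functions}

We keep the notation of \eqref{eq:L}. That $\cL(u,\chi)$ is a polynomial of this shape is a theorem of Weil \cite{Wei48}; see also \cite[Chapter 9]{Ros02}. Its degree is $(2g_k-2)\chi(1)$ plus the degree of the Artin conductor, where $g_k$ is the genus of $k$. The Euler product shows that the coefficients of $\cL(u,\chi)$ are algebraic integers in $\Q(\chi)$. It also shows that an automorphism $\sigma$ of $\overline\Q$, applied to the coefficients, takes $\cL(u,\chi)$ to $\cL(u,\sigma\chi)$. In particular the $\gamma_{\chi,j}$ are algebraic integers, and $d(\sigma\chi)=d(\chi)$. The product
\[
P(\chi):=\prod_{j=1}^{d(\chi)}\gamma_{\chi,j}
\]
is the leading coefficient of $\cL(u,\chi)$ multiplied by $(-1)^{d(\chi)}$. It is thus an algebraic integer in $\Q(\chi)$, and
\begin{equation}\label{eq:P}
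\sigma P(\chi)=P(\sigma\chi),\qquad P(\chi)\overline{P(\chi)}=q^{d(\chi)} .
\end{equation}

Choose one character from each complex conjugate pair of nonreal irreducible characters having zeros, and let $\cR$ be the resulting set. For $\chi\in\cR$ we number the inverse zeros so that $\gamma_{\bar\chi,j}=\overline{\gamma_{\chi,j}}$.

\begin{lemma}\label{lem:blocks}
If $K/k$ satisfies LI, then the $\Theta(\chi)$ with $\chi\in\cR$ are linearly independent in $\cA$.
\end{lemma}

\begin{proof}
Under LI no angle is $0$ or $\pi$. For $\chi\in\cR$, send the index $(\chi,j)$ to itself if $\theta_{\chi,j}>0$, and to $(\bar\chi,j)$ if $\theta_{\chi,j}<0$. This map is injective, and the angle attached to the image is $|\theta_{\chi,j}|$. So the $\theta_{\chi,j}$ with $\chi\in\cR$ are linearly independent in $\cA$. The $\Theta(\chi)$ are sums of these angles over disjoint nonempty sets of indices.
\end{proof}

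\subsection{Passing to valuations}

Let $F$ be a cyclotomic field containing all the $\Q(\chi)$, and let $\Gamma=\Gal(F/\Q)$. Let $c\in\Gamma$ be complex conjugation, and let $D\subset\Gamma$ be the decomposition group of $p$. A character $\lambda$ of $\Gamma$ is \emph{odd} if $\lambda(c)=-1$. To each $\chi\neq 1$ we attach the function
\[
\nu_\chi:\Gamma\longrightarrow\Q,\qquad
\nu_\chi(\sigma)=v\Big(\sigma\big(P(\chi)/\overline{P(\chi)}\big)\Big).
\]
We write $\Lambda(\chi)$ for the set of odd characters of $\Gamma$ that are trivial on $\Gal(F/\Q(\chi))$, and $\Lambda_p(\chi)$ for the subset of those that are also trivial on $D$.

\begin{lemma}\label{lem:valuations}
With notation as above, the following holds.
\begin{enumerate}
\item[(i)] For rational numbers $k_\chi$, one has $\sum k_\chi\Theta(\chi)=0$ in $\cA$ if and only if $\sum k_\chi\nu_\chi=0$.
\item[(ii)] The function $\nu_\chi$ lies in the complex span of $\Lambda_p(\chi)$.
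\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that the $k_\chi$ are integers. Consider
\[
\alpha=\prod_\chi\big(P(\chi)/\overline{P(\chi)}\big)^{k_\chi}
=\exp\Big(2i\sum_\chi k_\chi\sum_j\theta_{\chi,j}\Big)\in F .
\]
The first condition says that $\alpha$ is a root of unity. The second says that $\alpha$ is a unit at every prime of $F$ above $p$. By \eqref{eq:P}, $\alpha$ is a unit at all other primes, and all its conjugates have absolute value $1$. The two conditions are therefore equivalent, by Kronecker's theorem.

(ii) The function $\nu_\chi$ is invariant under translation by $D$, since $D$ preserves the restriction of $v$ to $F$. It is invariant under $\Gal(F/\Q(\chi))$, since that group fixes $P(\chi)$ and its complex conjugate. Finally, $\nu_\chi(c\sigma)=-\nu_\chi(\sigma)$. The claim follows on expanding $\nu_\chi$ in characters of the abelian group $\Gamma$.
\end{proof}

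The $\nu_\chi$ take rational values, so their rank over $\Q$ equals their rank over $\C$. Hence for any set $\mathcal S$ of nontrivial irreducible characters we have
\begin{equation}\label{eq:bound}
\dim_\Q\langle\Theta(\chi):\chi\in\mathcal S\rangle
=\dim_\C\langle\nu_\chi:\chi\in\mathcal S\rangle
\le\#\bigcup_{\chi\in\mathcal S}\Lambda_p(\chi).
\end{equation}

\subsection{The obstruction for Galois extensions: proof of Theorem~\ref{thm:Galois}}

\begin{proof}[Proof of Theorem \ref{thm:Galois}]
The Galois orbit of $\chi$ consists of $[\Q(\chi):\Q]$ characters. All of them are nonreal, have zeros, and generate the same field. The orbit therefore meets $\cR$ in $\frac12[\Q(\chi):\Q]$ characters. Since $\Q(\chi)$ is imaginary, this number is also $\#\Lambda(\chi)$.

By Lemma~\ref{lem:blocks} and \eqref{eq:bound}, LI forces $\Lambda_p(\chi)=\Lambda(\chi)$. Now $\Lambda(\chi)$ is the complement of a subgroup of index $2$ in the character group of $\Gal(\Q(\chi)/\Q)$, so it generates that group. It follows that $D$ acts trivially on $\Q(\chi)$, which is (i).

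If $\chi'$ lies in another orbit, the same argument applied to the union of the two orbits gives
\[
\#\Lambda(\chi)+\#\Lambda(\chi')\le\#\big(\Lambda(\chi)\cup\Lambda(\chi')\big).
\]
So $\Lambda(\chi)$ and $\Lambda(\chi')$ are disjoint. If $\Q(\chi)\cap\Q(\chi')$ were imaginary, its Galois group over $\Q$ would have an odd character, and this character would belong to both sets. This proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:abelian}]
Suppose that $G$ has exponent greater than $2$. Then there is a character $\chi$ whose order $e$ is $4$ or an odd prime. If $\eta$ is a character of order divisible by $e$, then $\Q(\eta)$ contains the imaginary field $\Q(\chi)=\Q(\zeta_e)$. By Theorem~\ref{thm:Galois}(ii), $\eta$ is then a power of $\chi$.

The characters whose order is not divisible by $e$ form a subgroup, and this subgroup does not contain $\chi$. So for an arbitrary character $\eta$, at least one of $\eta$ and $\eta\chi$ has order divisible by $e$. In either case $\eta$ is a power of $\chi$. Thus $G$ is cyclic of order $e$, and Theorem~\ref{thm:Galois}(i) gives $p\equiv1\bmod e$.
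\end{proof}

\section{Dirichlet characters}\label{sec:Dirichlet}

We use the following standard facts, for which we refer to \cite[Chapters 4, 9 and 12]{Ros02}. The cyclotomic extension of $\F_q(t)$ of level $m$ is geometric, and the Artin map identifies its Galois group with $(\F_q[t]/m)^\times$. A Dirichlet character is called \emph{even} if it is trivial on $\F_q^\times$, and \emph{odd} otherwise. Suppose that $\chi\ne1$ is primitive, with conductor of degree $n$. Its Dirichlet $L$-function $\sum_{A\text{ monic}}\chi(A)u^{\deg A}$ is a polynomial of degree $n-1$. This polynomial equals $\cL(u,\chi)$ when $\chi$ is odd, and $(1-u)\cL(u,\chi)$ when $\chi$ is even. Therefore
\begin{equation}\label{eq:degree}
d(\chi)=\begin{cases} n-1&\text{if $\chi$ is odd,}\\ n-2&\text{if $\chi$ is even.}\end{cases}
\end{equation}
An imprimitive character has the same polynomial $\cL$ as the primitive character inducing it. Consequently, if LI fails for a modulus, it fails for all the multiples of that modulus.

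\subsection{The classification of moduli: proof of Theorem~\ref{thm:classification}}

We first list the minimal cases of failure. The letters $\ell$ and $\ell'$ stand for distinct monic linear polynomials, and when $q=2$ we put $R=t^2+t+1$.

\begin{proposition}\label{prop:minimal}
LI fails for $m$ in each of the following cases:
\begin{enumerate}
\item[(i)] $m$ is irreducible of degree $n\ge2$, and $q^n>4$;
\item[(ii)] $q\ge3$ and $m=\ell^2$;
\item[(iii)] $q\ge4$ and $m=\ell\ell'$;
\item[(iv)] $q=3$ and $m=t^3-t$;
\item[(v)] $q=2$ and $m$ is one of $\ell^3$, $R^2$ and $R\ell^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Recall that for $e$ prime to $p$, the prime $p$ splits completely in $\Q(\zeta_e)$ if and only if $p\equiv1\bmod e$. Let $\eta$ be a character of $\F_q^\times$ of order $q-1$.

(i) Take $\chi$ of order $q^n-1\ge7$. If $q\ge3$, then $\chi$ is odd and $d(\chi)=n-1$. If $q=2$, then $n\ge3$ and $d(\chi)=n-2$. So $\chi$ is nonreal and has zeros. As $p\not\equiv1\bmod(q^n-1)$, Theorem~\ref{thm:Galois}(i) applies.

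(ii) We have $(\F_q[t]/\ell^2)^\times\cong\F_q^\times\times\F_q$. Let $\chi$ be the product of $\eta$ and a nontrivial additive character. It is primitive and odd, so $d(\chi)=1$, and its order is $p(q-1)\geq 6$. If $p$ is odd, then $p$ ramifies in $\Q(\chi)$. If $p=2$, then $q-1\ge3$ and $2$ does not split completely in $\Q(\zeta_{q-1})$. Again Theorem~\ref{thm:Galois}(i) applies.

(iii) The characters modulo $\ell\ell'$ are pairs of characters of $\F_q^\times$. The character $\chi=(\eta,\eta)$ is primitive and odd, of order $q-1\ge3$, and $d(\chi)=1$. For $q=4$ we conclude by Theorem~\ref{thm:Galois}(i), since $2$ is inert in $\Q(\zeta_3)$. For $q\ge5$ consider also $\chi'=(\eta,\eta^{-2})$, which is primitive, odd and of order $q-1$ as well. If $\chi'$ were a power of $\chi$, then comparing first components would give $\chi'=\chi$, and so $\eta^3=1$, which is false. Since $\Q(\chi)=\Q(\chi')$ is imaginary, Theorem~\ref{thm:Galois}(ii) applies.

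(iv) The product $\chi$ of the quadratic characters modulo $t$, $t-1$ and $t+1$ is primitive and odd, so $d(\chi)=2$. Every monic linear polynomial divides $m$, so the coefficient of $u$ in $\cL(u,\chi)$ is zero. Thus $\cL(u,\chi)=1\pm3u^2$, and the angles are rational multiples of $\pi$.

(v) The unit groups are $\Z/4\Z$, $\Z/3\Z\times(\Z/2\Z)^2$ and $\Z/6\Z$ respectively. Take $\chi$ of order $4$ in the first case and of order $6$ in the other two. Then $\chi$ is primitive, with conductor of degree at least $3$, so it has zeros. The prime $2$ splits neither in $\Q(i)$ nor in $\Q(\zeta_3)$, and Theorem~\ref{thm:Galois}(i) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classification}]
It remains to examine the moduli that are divisible by none of those in Proposition~\ref{prop:minimal}.

For $q\ge4$ these have degree at most $1$, and they are degenerate by \eqref{eq:degree}.

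For $q=3$ there are, in addition, the products $\ell\ell'$. The only primitive character modulo $\ell\ell'$ is the product of two quadratic characters. It is even, so these moduli are degenerate too.

For $q=2$ we are left with the divisors of $t(t+1)R$ and of $t^2(t+1)^2$. All characters are even, and the unit group modulo a linear polynomial is trivial. The nontrivial conductors that can occur are thus $R$, $t^2$, $(t+1)^2$ and $t^2(t+1)^2$, and by \eqref{eq:degree} only the last of them gives zeros. This proves the assertion about degenerate moduli.

Finally, let $q=2$ and $m=t^2(t+1)^2$. Exactly one character $\chi$ modulo $m$ has zeros, namely the product of the nontrivial characters modulo $t^2$ and modulo $(t+1)^2$. The monic polynomials of degree at most $3$ that are prime to $m$ are $1$, $R$, $t^3+t+1$ and $t^3+t^2+1$. The values of $\chi$ on them are $1$, $1$, $-1$ and $-1$. Hence
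\[
(1-u)\cL(u,\chi)=1+u^2-2u^3=(1-u)(1+u+2u^2).
\]
The inverse zeros are $\gamma=(-1+i\sqrt7)/2$ and $\bar\gamma$. The quotient $\gamma/\bar\gamma=(-3-i\sqrt7)/4$ is not an algebraic integer, so it is not a root of unity. The argument of $\gamma$ is therefore nonzero in $\cA$, and LI holds.
\end{proof}

\subsection{Irreducible moduli: proof of Theorem~\ref{thm:rank}}\label{sec:irreducible}

In this subsection $m$ is irreducible of degree $d\ge2$, with $q^d>4$. We put $N=q^d-1$ and $\F=\F_q[t]/m$, and we write $m'$ for the derivative of $m$. Let $\psi(x)=\zeta_p^{\Tr_{\F_q/\F_p}(x)}$. For $\chi\ne1$ define
\[
\tau(\chi)=\sum_{x\in\F^\times}\chi(x)\,\psi(\Tr_{\F/\F_q}x),\qquad
\tau_\infty(\chi)=\begin{cases}\sum_{x\in\F_q^\times}\chi(x)\psi(x)&\text{if $\chi$ is odd,}\\ -q&\text{if $\chi$ is even.}\end{cases}
\]
The next lemma is the usual expression of the root number by Gauss sums. We include the proof, since we need the exact form.

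\begin{lemma}\label{lem:Gauss}
For $\chi\ne1$ we have $P(\chi)=(-1)^{d-1}\chi(m')\,\tau(\chi)/\tau_\infty(\chi)$. In particular
\begin{equation}\label{eq:Frobenius}
P(\chi^p)=\chi(m')^{p-1}P(\chi).
\end{equation}
\end{lemma}

\begin{proof}
Represent the elements of $\F$ by polynomials $A$ of degree less than $d$. By Euler's formula, the coefficient of $t^{d-1}$ in $A$ is $\Tr_{\F/\F_q}(A/m')$. Let $c_n$ be the sum of $\chi(A)$ over the monic $A$ of degree $n$. Sorting the nonzero $A$ by degree and leading coefficient, we find
\[
\chi(m')\tau(\chi)=\sum_{A\neq 0}\chi(A)\,\psi\big(\Tr_{\F/\F_q}(A/m')\big)
=\sum_{x\in\F_q^\times}\chi(x)\Big(\psi(x)c_{d-1}+\sum_{n<d-1}c_n\Big).
\]
For odd $\chi$ the right side is $\tau_\infty(\chi)c_{d-1}$. For even $\chi$ we have $\sum_{n\le d-1}c_n=0$, so the right side is $-c_{d-1}-(q-1)c_{d-1}$, which is again $\tau_\infty(\chi)c_{d-1}$. In both cases $c_{d-1}=(-1)^{d-1}P(\chi)$, and the first formula follows. The substitution $x\mapsto x^p$ shows that $\tau$ and $\tau_\infty$ take the same values at $\chi$ and at $\chi^p$. This gives \eqref{eq:Frobenius}.
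\end{proof}

For example, take $q=2$, $m=t^3+t+1$ and $\chi(t)=\zeta$, a primitive seventh root of unity. The only inverse zero is $-\zeta^{-1}(\zeta+\zeta^2+\zeta^4)$. Up to roots of unity, each of the six inverse zeros modulo $m$ is one of the two numbers $(-1\pm i\sqrt7)/2$.

Embed $\F$ in the residue field of $v$, and let $\omega$ be the corresponding Teichm\"uller character of $\F^\times$. Its restriction to $\F_q^\times$ is the Teichm\"uller character of $\F_q$. Stickelberger's theorem (see \cite[\S6.2]{Was97}) states that
\begin{equation}\label{eq:Stickelberger}
v\big(\tau(\omega^{-s})\big)=\sum_{i=0}^{fd-1}\Big\{\frac{p^is}N\Big\},\qquad
v\big(\tau_\infty(\omega^{-s})\big)=\sum_{i=0}^{f-1}\Big\{\frac{p^is}{q-1}\Big\},
\end{equation}
for $N\nmid s$ and for $(q-1)\nmid s$ respectively. Here $\{x\}$ is the fractional part of $x$.

\begin{proof}[Proof of Theorem \ref{thm:rank}]
We apply the results of Section~\ref{sec:products} with $F=\Q(\zeta_N)$. Then $\Gamma=(\Z/N\Z)^\times$, and $D$ is generated by $p$ and has order $fd$. Since $N\ge7$, we have $0<p^i+1<N$ for $0\le i<fd$, so $-1\notin D$. The number of odd characters of $\Gamma$ that are trivial on $D$ is therefore $\rho$.

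By \eqref{eq:P}, the complex span of the $\nu_\chi$ is stable under translation by $\Gamma$. It is thus spanned by those characters of $\Gamma$ that occur in the expansion of some $\nu_\chi$. In view of \eqref{eq:bound}, we must show that every odd $\lambda$ with $\lambda(p)=1$ does occur.

Put $(\!(x)\!)=\{x\}-\frac12$ for $x\notin\Z$, and $(\!(x)\!)=0$ for $x\in\Z$. By \eqref{eq:P} we have $v\big(P(\chi)/\overline{P(\chi)}\big)=2v(P(\chi))-f\cdot d(\chi)$. Combining this with \eqref{eq:degree}, Lemma~\ref{lem:Gauss} and \eqref{eq:Stickelberger}, we obtain for $\chi=\omega^{-s}\neq1$ and $w\in\Gamma$ that
\begin{equation}\label{eq:nu}
\nu_\chi(w)=2\sum_{i=0}^{fd-1}\saw{\frac{p^isw}{N}}-2\sum_{i=0}^{f-1}\saw{\frac{p^isw}{q-1}} .
\end{equation}
This holds for both parities. When $\chi$ is even, the second sum is zero, $v(\tau_\infty(\chi))=f$ and $d(\chi)=d-2$.

Let $n\ge3$ be the conductor of $\lambda$, and regard $\lambda$ as a primitive character modulo $n$. By primitivity, for every integer $h$ we have
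\[
\sum_{w\bmod n}\bar\lambda(w)\saw{\frac{hw}n}=\lambda(h)B,\qquad\text{where }
B=\sum_{w\bmod n}\bar\lambda(w)\saw{\frac wn}.
\]
Here $B=-L(0,\bar\lambda)$, which is nonzero because $\lambda$ is odd \cite[Chapter 4]{Was97}. Take $s=N/n$ in \eqref{eq:nu}, and put $M=N/(q-1)$. Then $\nu_\chi(w)$ depends only on $w$ modulo $n$, and since $\lambda(p)=1$ we get
\[
\sum_{w\in(\Z/n\Z)^\times}\bar\lambda(w)\nu_\chi(w)=2fB\,\big(d-\lambda(M)\big).
\]
This is nonzero, because $d\ge2$ and $|\lambda(M)|\le1$. So $\lambda$ occurs in $\nu_\chi$, and the $\Theta(\chi)$ span a space of dimension $\rho$.

If $d=2$, the even characters have no zeros, and each of the $(q+1)(q-2)$ odd characters has exactly one. The angles are then the $\Theta(\chi)$ themselves, which gives (i).

If $d\ge3$, every nonprincipal character has zeros, so $\#\cR=\lfloor(q^d-2)/2\rfloor$. The angles of a real character $\chi$ span a space of dimension at most $d(\chi)/2$. For $\chi\in\cR$, the angles of $\chi$ and of $\bar\chi$ lie in the span of $\Theta(\chi)$ and $\theta_{\chi,2},\dots,\theta_{\chi,d(\chi)}$. Adding up, we find $r(m)\le g(m)-\#\cR+\rho$. The lower bound $r(m)\ge\rho$ is clear, and (ii) follows.
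\end{proof}

We record a particularly simple relation, which will be used in the next section.

\begin{lemma}\label{lem:faithful}
Let $\chi$ be a character of order $N$. The four characters $\chi,\bar\chi,\chi^p,\bar\chi^p$ are distinct, they have zeros, and none of their inverse zeros is real. Those of their angles that lie in $(0,\pi)$ satisfy a linear relation in $\cA$ in which every coefficient is $\pm1$.
\end{lemma}

\begin{proof}
The characters are distinct because $N>p+1$, and they have zeros by \eqref{eq:degree}. By \eqref{eq:Stickelberger}, both $\tau(\omega^{-1})$ and $\tau_\infty(\omega^{-1})$ have valuation $1/(p-1)$; for $q=2$ this uses $\tau_\infty=-2$. Hence $v(P(\omega^{-1}))=0$. The inverse zeros are algebraic integers, so none of the $\gamma_{\omega^{-1},j}$ is $\pm\sqrt q$. The same holds for every character of order $N$, since all these characters are Galois conjugate.

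By \eqref{eq:Frobenius} we have $\Theta(\chi)-\Theta(\chi^p)=0$ in $\cA$. Each negative angle in this relation is the opposite of a positive angle of $\bar\chi$ or $\bar\chi^p$, and rewriting it in this way gives the relation in the statement.
\end{proof}

\begin{remark}
Definition~\ref{def:LI} counts angles with multiplicity, as the product formula requires. One could ask only that the \emph{distinct} angles in $[0,\pi]$ be independent. In that case the terms of the relation above would have to cancel in pairs. This would give $P(\chi^p)=P(\chi)$, and then $m'\in\F_p^\times$ by \eqref{eq:Frobenius}. So the weaker statement also fails for every irreducible $m$ whose derivative is nonconstant, and in particular whenever $p\nmid d$.
\end{remark}

\section{Limiting distributions}\label{sec:distributions}

Throughout this section $m$ is as in \S\ref{sec:irreducible}, and $a$ and $b$ are distinct invertible classes modulo $m$.

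\subsection{An explicit formula}\label{sec:explicit}

We recall the computation made in \cite{Cha08}; it is valid in every characteristic. Let $\pi_n(a)$ be the number of monic irreducible polynomials of degree exactly $n$ in the class $a$. Let $s(a)\le2$ be the number of square roots of $a$ modulo $m$. We take logarithmic derivatives of the $L$-functions, use the orthogonality of characters, and remove the proper prime powers. This gives
\[
\Phi(m)\,n\,\pi_n(a)=q^n-\sum_{\chi\ne1}\bar\chi(a)\sum_j\gamma_{\chi,j}^n
-s(a)\frac{(\sqrt q)^n+(-\sqrt q)^n}2+O_m(q^{n/3}).
\]
For $\gamma=\sqrt q\,e^{i\theta}$, dominated convergence shows that as $X\to\infty$,
\[
\frac X{q^{X/2}}\sum_{n=1}^X\frac{\gamma^n}n
=e^{i\theta X}\sum_{h=0}^{X-1}\frac{X}{X-h}\,\gamma^{-h}
=\frac{\gamma}{\gamma-1}\,e^{i\theta X}+o(1).
\]

Let $I$ be the set of pairs $\iota=(\chi,j)$ with $\chi(a)\ne\chi(b)$ and $0<\theta_{\chi,j}<\pi$. Pairing each nonreal inverse zero with its complex conjugate, we obtain
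\begin{equation}\label{eq:explicit}
E_{m;a,b}(X)=\beta\big((-1)^X\big)+\sum_{\iota\in I}\Real\big(A_\iota e^{i\theta_\iota X}\big)+o(1),
\qquad
A_\iota=2\big(\bar\chi(b)-\bar\chi(a)\big)\frac{\gamma_{\iota}}{\gamma_{\iota}-1}\ne0 .
\end{equation}
The function $\beta:\{\pm1\}\to\R$ collects the contributions of the squares and of any real inverse zeros.

Let $\mathbb T$ be the unit circle. Let $H\subset\{\pm1\}\times\mathbb T^I$ be the closure of the group generated by $(-1,(e^{i\theta_\iota})_{\iota\in I})$. By the Kronecker--Weyl theorem, the positive powers of this element are equidistributed in $H$. The dimension of $H$ is the dimension of the span of the $\theta_\iota$ in $\cA$. It follows from \eqref{eq:explicit} that $E_{m;a,b}$ has a limiting distribution $\mu_{m;a,b}$, which is the image of the Haar probability measure of $H$ under
\[
\Psi(\epsilon,z)=\beta(\epsilon)+\sum_{\iota\in I}\Real(A_\iota z_\iota).
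\]

\subsection{Failure of the product formula: proof of Theorem~\ref{thm:distribution}}

The idea is that the dimension of $H$ is reflected in the mass near the right end of the support.

\begin{proof}[Proof of Theorem \ref{thm:distribution}]
A character of order $N$ is injective, so it takes different values at $a$ and $b$. The angles in Lemma~\ref{lem:faithful} are therefore among the $\theta_\iota$ with $\iota\in I$. Writing $r=\dim H$ and $n=\#I$, we deduce that $r\le n-1$.

The function $\Psi$ is smooth on the compact Lie group $H$. Let $y$ be its maximum on $H$, attained at a point $h_0$. Then $y$ is the largest point of the support of $\mu_{m;a,b}$. The derivative of $\Psi|_H$ vanishes at $h_0$, so for $h\in H$ near $h_0$ we have $\Psi(h)\ge y-C\operatorname{dist}(h,h_0)^2$, with some constant $C$. Hence, as $\varepsilon\to0^+$,
\begin{equation}\label{eq:lowertail}
\mu_{m;a,b}\big([y-\varepsilon,y]\big)\gg\varepsilon^{r/2}.
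\end{equation}

On the other hand, the right side of \eqref{eq:Bessel} is the characteristic function of
\[
Y=Y_0+\sum_{\iota\in I}|A_\iota|\cos\phi_\iota .
\]
Here $Y_0$ takes the values $\beta_0$ and $\beta_1$ with probability $\frac12$ each, the $\phi_\iota$ are uniform on $[-\pi,\pi]$, and all these variables are independent. The largest point of the support of $Y$ is $y'=\max(\beta_0,\beta_1)+\sum_\iota|A_\iota|$. The inequality $Y\ge y'-\varepsilon$ forces $|A_\iota|(1-\cos\phi_\iota)\le\varepsilon$ for every $\iota\in I$. Therefore
\begin{equation}\label{eq:uppertail}
\mathbb P[\,Y\ge y'-\varepsilon\,]\ll\varepsilon^{n/2}.
\end{equation}
If \eqref{eq:Bessel} held, then $Y$ would have law $\mu_{m;a,b}$, and so $y=y'$. Since $r<n$, the bounds \eqref{eq:lowertail} and \eqref{eq:uppertail} are incompatible for small $\varepsilon$.
\end{proof}

\subsection{A weaker hypothesis}

Although the relations among the $\Theta(\chi)$ are numerous, each of them involves many zeros when $d$ is large. This suggests a replacement for LI. For $\chi\in\cR$, write $\Theta(\chi)$ as a signed sum of those angles of $\chi$ and $\bar\chi$ that lie in $(0,\pi)$. We say that $m$ satisfies LI$^*$ if it has the following two properties: no inverse zero is real, and the coefficient vector of every linear relation in $\cA$ among the angles in $(0,\pi)$ is a linear combination of the coefficient vectors of these signed sums.

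We do not know whether LI$^*$ holds for infinitely many moduli over a given field, so the next statement, unlike the results above, is conditional. It shows that LI$^*$ is enough for the central limit theorem.

\begin{proposition}\label{prop:CLT}
Let $m$ run through irreducible moduli that satisfy LI$^*$, with $d=\deg m\to\infty$, and let $a\ne b$ be arbitrary invertible classes modulo $m$. Put $\sigma^2=\frac12\sum_{\iota\in I}|A_\iota|^2$. Then the image of $\mu_{m;a,b}$ under $y\mapsto y/\sigma$ converges to the standard Gaussian law. In particular, the upper and lower densities of the set of $X$ with $\pi(X;m,a)>\pi(X;m,b)$ both tend to $\frac12$.
\end{proposition}

\begin{proof}
The signed sums $\Theta(\chi)$, $\chi\in\cR$, involve disjoint sets of at least $d-2$ indices each. Under LI$^*$, every nontrivial relation therefore has at least $d-2$ nonzero coefficients. So if $e\in\{0,1\}$ and $0<\sum_\iota|k_\iota|\le d-3$, the character $\epsilon^e\prod_\iota z_\iota^{k_\iota}$ is nontrivial on $H$, and its integral over $H$ is zero. The character $\epsilon$ is nontrivial on $H$ as well. It follows that the moments of $\mu_{m;a,b}$ of order at most $d-3$ agree with those of the variable $Y$ above, taken with $\beta_0=\beta(1)$ and $\beta_1=\beta(-1)$.

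There are no real inverse zeros, so $\beta_0$ and $\beta_1$ are bounded by an absolute constant. So are the $|A_\iota|$. From $|\gamma/(\gamma-1)|\ge\frac12$ and $\sum_\chi|\chi(a)-\chi(b)|^2=2N$ we get $\sigma^2\ge N(d-2)/2$, which tends to infinity. Thus $Y-Y_0$ is a sum of independent, centered, uniformly bounded variables whose total variance $\sigma^2$ tends to infinity. Every moment of $Y/\sigma$ therefore tends to the corresponding Gaussian moment, and the method of moments gives the first assertion. The two densities lie between $\mu_{m;a,b}((0,\infty))$ and $\mu_{m;a,b}([0,\infty))$, which gives the second.
\end{proof}

\end{document}
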